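# A short proof that Aut(X, μ) is a Lévy group

Claude

*Autonomous unpublished manuscript*

**Abstract** — *Giordano and Pestov showed that the measure-preserving automorphisms of a non-atomic Lebesgue space form a Lévy group in the weak topology, and hence an extremely amenable one. We give a short proof that uses neither Maurey's inequality nor martingales. Concentration follows from one change of variables and the fact that a permutation of $n$ points is a product of fewer than $n$ transpositions. Approximation by finite subgroups follows by sorting a step function.*

## Une courte preuve que Aut(X, μ) est un groupe de Lévy

**Résumé** — *Nous donnons une preuve élémentaire, sans inégalité de Maurey ni martingales, du théorème de Giordano et Pestov selon lequel* $\mathrm{Aut}(X,\mu)$ *est un groupe de Lévy pour la topologie faible.*

### Version française abrégée

Soit $f$ une fonction sur $S_n$ qui varie d'au plus $c$ sous l'effet d'une transposition. Un changement de variable montre que son autocorrélation $C(s)=\mathbb E_x f(x)f(sx)$ varie d'au plus $c^2/2$. Il en résulte que $\operatorname{Var}f\le nc^2/2$. Par ailleurs, la permutation d'intervalles qui trie une fonction en escalier est un automorphisme à distance $L^1$ minimale de celle-ci. Ces deux observations suffisent à établir l'énoncé suivant.

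**Théorème.** — *Pour toute probabilité sans atome $\mu$ sur un borélien standard $X$, le groupe $\mathrm{Aut}(X,\mu)$ est de Lévy, et par suite extrêmement moyennable.*

---

## §0. Introduction

A topological group is *extremely amenable* when it fixes a point in every non-empty compact Hausdorff space on which it acts continuously. Gromov and Milman [GM] obtained this property for Lévy groups, which are approximated by compact subgroups with concentrating Haar measures. Giordano and Pestov ([GP1], see also [GP2]) proved that $\mathrm{Aut}(X,\mu)$ is such a group.

Their proof rests on the Weak Approximation Theorem [Ha] and on Maurey's inequality for symmetric groups [Ma]. The latter is proved by conditioning along a chain of stabilizers and estimating the resulting martingale [MS]. Chains of subgroups also underlie the recent criteria of Schneider [Sc] and of Avraham-Re'em and Peterzil [AP]. Other routes to concentration require the contraction rate [Ol] or the mixing time [Ch] of a random walk.

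The proof in this Note needs no chain of subgroups, conditional expectation, exponential moment or random walk. These are replaced by the single identity (1) below, which says that a transposition changes the autocorrelation of a Lipschitz function only to second order. The Weak Approximation Theorem is replaced by the single inequality (3). The whole proof is in §§1–2 and assumes only textbook measure theory and functional analysis. In §3, which the main proof does not use, we recover the other results of [GP1] on transformation groups.

The closest earlier work is Chatterjee's [Ch]. The symmetrization in (1) comes from Stein's method of exchangeable pairs, and he also combines it with invariance under conjugation. He sums along a random walk until it mixes. We sum along one word, so only the diameter of the group matters. For $(\mathbb Z/2)^n$, the computation amounts to Enflo's argument [En]. Inequality (3) is a classical rearrangement inequality (cf. [HLP], Ch. X, and [Br]).

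## §1. Lévy families and groups

Let $G$ be a topological group with a compatible right-invariant metric $d$, and let $B_\varepsilon$ be the open $\varepsilon$-ball about $e$. For $A\subseteq G$ put
$$A_\varepsilon=\{g: d(g,A)<\varepsilon\}=B_\varepsilon A .$$
We write $m_K$ for the Haar probability measure of a compact subgroup $K$, viewed as a measure on $G$.

**Definition 1.1** ([GM], [GP1]). $G$ is a *Lévy group* if it has compact subgroups $K_n$ such that:

1. the measures $m_{K_n}$ form a *Lévy family*: if $A_n\subseteq G$ are Borel sets with $\liminf m_{K_n}(A_n)>0$, then $m_{K_n}((A_n)_\varepsilon)\to1$ for every $\varepsilon>0$;
2. $d(g,K_n)\to0$ for every $g\in G$.

Neither condition depends on the choice of $d$. Nets are allowed in [GP1], but sequences will suffice.

**Lemma 1.2.** *Let $f:S_n\to\mathbb R$ satisfy $|f(tx)-f(x)|\le c$ for every $x\in S_n$ and every transposition $t$. Then $\operatorname{Var}f\le nc^2/2$ for the uniform measure.*

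*Proof.* Put $C(s)=\mathbb E_x\,f(x)f(sx)$, where $\mathbb E$ denotes the average over $S_n$. For a transposition $t$,
$$C(s)-C(st)=\mathbb E_x\,f(x)\,[f(sx)-f(stx)].$$
Substitute $tx$ for $x$, use $t^2=e$, and average the two expressions:
$$C(s)-C(st)=\tfrac12\,\mathbb E_x\,[f(x)-f(tx)]\,[f(sx)-f(stx)]\ \le\ \tfrac12c^2. \tag{1}$$
The second bracket is bounded by $c$ because $stx=(sts^{-1})sx$ and $sts^{-1}$ is a transposition.

Every $s$ is a product of fewer than $n$ transpositions, so $C(e)-C(s)\le nc^2/2$. Now average over $s$, noting that $C(e)=\mathbb Ef^2$ and $\mathbb E_sC(s)=(\mathbb Ef)^2$. ∎

**Corollary 1.3.** *Let $K\cong S_n$ be a subgroup of $G$ whose transpositions satisfy $d(t,e)\le c$. Then for every non-empty Borel set $A\subseteq G$ and every $\varepsilon>0$,*
$$m_K(A)\,\bigl(1-m_K(A_\varepsilon)\bigr)\le\frac{nc^2}{2\varepsilon^2}. \tag{2}$$

*Proof.* Lemma 1.2 applies to $f=d(\cdot,A)$ on $K$, since $d(tx,x)=d(t,e)$. This function vanishes on $A$ and is at least $\varepsilon$ outside $A_\varepsilon$. Hence
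$$\operatorname{Var}f=\tfrac12\,\mathbb E_{x,y}(f(x)-f(y))^2\ge\varepsilon^2\,m_K(A)\bigl(1-m_K(A_\varepsilon)\bigr).\qquad∎$$

The passage to fixed points is due to Gromov and Milman ([GM]; see [GP1] for this version). We include the argument for completeness.

**Theorem 1.4.** *Lévy groups are extremely amenable.*

*Proof.* Let $G$ act continuously on a compact Hausdorff space $Y$, and fix $y\in Y$. Let $\nu_n$ be the image of $m_{K_n}$ under $g\mapsto gy$, and let $\nu$ be a weak\* cluster point of $(\nu_n)$.

Given $g\in G$, choose $g_n\in K_n$ tending to $g$. For $\varphi\in C(Y)$ we have $\varphi\circ g_n\to\varphi\circ g$ uniformly, and $\nu_n(\varphi\circ g_n)=\nu_n(\varphi)$. So $\nu$ is $G$-invariant.

Suppose the support of $\nu$ contains two points. Choose open neighbourhoods $U,V$ of them with disjoint closures. By compactness, $B_\varepsilon U\cap V=\emptyset$ for some $\varepsilon>0$. For $A=\{g:gy\in U\}$ this gives
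$$m_{K_n}(A)=\nu_n(U),\qquad 1-m_{K_n}(A_\varepsilon)\ge\nu_n(V).$$
Along a subsequence, the right-hand sides exceed $\nu(U)/2>0$ and $\nu(V)/2>0$ respectively. This contradicts condition 1 of Definition 1.1. The support of $\nu$ is therefore a single point, which $G$ fixes. ∎

## §2. Automorphism groups of a Lebesgue space

Let $\mu$ be a non-atomic probability measure on a standard Borel space $X$. The group $\mathrm{Aut}(X,\mu)$ consists of the measure-preserving automorphisms, taken modulo null sets. Its *weak topology*, also called the strong topology in [GP1], is induced by the strong operator topology on $L^2(X,\mu)$. As inversion is continuous on the unitary group, $g_k\to g$ if and only if $f\circ g_k\to f\circ g$ in $L^2$ for every $f\in L^2$.

**Theorem 2.1** (Giordano–Pestov). *In the weak topology, $\mathrm{Aut}(X,\mu)$ is a Lévy group. In particular, it is extremely amenable.*

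*Proof.* We may take $X=[0,1)$ with Lebesgue measure $\lambda$. Automorphisms are then real functions, and
$$d(g,h)=\|g-h\|_1$$
is a right-invariant metric. It induces the weak topology. One implication follows by taking $f(x)=x$. For the other, Lipschitz functions are dense in $L^2$, and $\|f\circ g-f\circ h\|_2^2\le \mathrm{Lip}(f)^2\,d(g,h)$.

Let $K_n\cong S_n$ be the group that permutes the intervals $[\frac{j-1}n,\frac jn)$, $1\le j\le n$, by translations.

*Concentration.* A transposition moves a set of measure $2/n$, so $d(t,e)\le2/n$. The right-hand side of (2) is then $2/(n\varepsilon^2)$, which tends to $0$. This is condition 1.

*Approximation.* Let $u:X\to[0,1]$ be constant on each of the $n$ intervals. Choose $\sigma\in K_n$ that sorts $u$, meaning that $u\circ\sigma^{-1}$ is non-decreasing. For every automorphism $g$,
$$\|g-u\|_1=\int_0^1\lambda\bigl(\{g>r\}\,\triangle\,\{u>r\}\bigr)\,dr\ \ge\int_0^1\bigl|1-r-\lambda\{u>r\}\bigr|\,dr. \tag{3}$$
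The last integral does not depend on $g$. Equality holds for $g=\sigma$: both $\{\sigma>r\}$ and $\{u>r\}$ are mapped by $\sigma$ onto final segments of $[0,1)$, so one contains the other. Thus $\|\sigma-u\|_1\le\|g-u\|_1$, and
$$d(g,K_n)\le\|g-\sigma\|_1\le2\|g-u\|_1 .$$
Take for $u$ the step function formed by the averages of $g$ over the $n$ intervals. It tends to $g$ in $L^1$ as $n\to\infty$, which gives condition 2. Theorem 1.4 now applies. ∎

The groups $K_{2^n}$ form an increasing chain with dense union. So the theorem also holds under the stricter definition of a Lévy group used in [GP2].

*Remark 2.2.* We did not need a Gaussian bound, but the same identity gives one. In Lemma 1.2, assume $\mathbb Ef=0$ and take $C(s)=\mathbb E_xf(x)e^{\theta f(sx)}$ with $\theta>0$. As in [Ch], use $|e^a-e^b|\le\frac12|a-b|(e^a+e^b)$. The proof then yields $\mathbb E fe^{\theta f}\le\frac12nc^2\theta\,\mathbb Ee^{\theta f}$. Integrating in $\theta$ gives $\mathbb Ee^{\theta f}\le e^{nc^2\theta^2/4}$, whence $\mathbb P(f\ge r)\le e^{-r^2/(nc^2)}$ for $r>0$.

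## §3. Other groups of transformations

Let $X$ be $[0,1)$ or $[0,\infty)$. For a non-singular automorphism $g$, write $g'=d(\lambda\circ g)/d\lambda$. The weak topology is now defined by the unitary operators $\Phi(g^{-1})f=\sqrt{g'}\,f\circ g$. Put
$$\rho(g,A)=g'\,\mathbf 1_{g^{-1}A}=(\Phi(g^{-1})\mathbf 1_A)^2,\qquad D(g,h)=\sum_{j\ge1}2^{-j}\|\rho(g,I_j)-\rho(h,I_j)\|_1,$$
where $(I_j)$ enumerates the dyadic intervals in $X$ of length at most $1$.

The metric $D$ is right-invariant, because $f\mapsto k'\cdot f\circ k$ is an isometry of $L^1$ for every non-singular $k$. It induces the weak topology, because the $\mathbf 1_{I_j}$ span a dense subspace of $L^2$ and
$$\|\sqrt a-\sqrt b\|_2^2\le\|a-b\|_1\le2\|\sqrt a-\sqrt b\|_2$$
for non-negative $a,b$ of integral at most $1$.

If $t$ is the identity outside a set $E$, then $\rho(t,A)$ and $\mathbf 1_A$ agree outside $E$, and each has integral $\lambda(A\cap E)$ over $E$. Hence
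$$D(t,e)\le2\lambda(E). \tag{4}$$

**Corollary 3.1.** *Theorem 2.1 remains true for an infinite, $\sigma$-finite, non-atomic measure.*

*Proof.* Take $X=[0,\infty)$. Let $K_n$ permute by translations the $n2^n$ dyadic intervals of length $2^{-n}$ in $[0,n)$. By (4), the right-hand side of (2) is at most $8n2^{-n}/\varepsilon^2$, which tends to $0$.

The $K_n$ increase. By the proof of Theorem 2.1, the closure of their union contains every automorphism supported in some $[0,k)$. Such automorphisms are dense. Indeed, given $g$, let $E_k=[0,k)\cap g^{-1}[0,k)$. The complements of $E_k$ and $gE_k$ in $[0,k)$ have equal measure, so $g|_{E_k}$ extends to an automorphism $h_k$ supported in $[0,k)$. Since $E_k\uparrow X$, we have $h_k\to g$. ∎

The *uniform topology* on $\mathrm{Aut}(X,\mu)$ is given by the bi-invariant distance $d_u(g,h)=\mu\{g\ne h\}$. The next argument is that of [GP1], with a free group in place of $\mathrm{SL}(3,\mathbb R)$.

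**Theorem 3.2.** *For a non-atomic probability measure or an infinite $\sigma$-finite non-atomic measure, $\mathrm{Aut}(X,\mu)$ is not amenable in the uniform topology.*

*Proof.* Let $\Gamma$ be the free group on two generators. In the first case take $X=\{\pm1\}^\Gamma$ with the uniform product measure, and let $H$ be the space of mean-zero functions in $L^2$. In the second take $X=\Gamma\times[0,1)$ and $H=L^2$.

In both cases $\Gamma$ acts on $X$ by shifts, and $H$ is an orthogonal sum $\bigoplus_{\gamma\in\Gamma}\Phi(\gamma)H_0$. In the first case this holds because $\Gamma$, being torsion-free, permutes the non-constant Walsh functions freely. For $E\subseteq\Gamma$, let $P_E$ be the projection onto the summands indexed by $E$.

Fix a bounded unit vector $\xi\in H$ and put $f_E(g)=\|P_E\Phi(g)\xi\|^2$. Then
$$|f_E(g)-f_E(h)|\le4\|\xi\|_\infty\, d_u(g,h)^{1/2},\qquad f_{\gamma E}(\gamma g)=f_E(g).$$
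Also $f_\Gamma=1$, and $f_E$ is additive in $E$. A left-invariant mean on the bounded uniformly continuous functions, applied to the $f_E$, would give an invariant finitely additive probability measure on $\Gamma$. No such measure exists. ∎

**Theorem 3.3.** *The group $\mathrm{Aut}^*(X,\mu)$ of non-singular automorphisms of a standard non-atomic probability space is a Lévy group in the weak topology, and so is extremely amenable.*

*Proof.* Let $F_n$ be the set of divisors of $(n!)^n$. Comparing exponents of primes shows that, for a fixed rational $r>0$, the proportion of $k\in F_n$ with $k/r\in F_n$ tends to $1$.

Cut $[0,1)$ into $M=n!\sum_{k\in F_n}k$ equal *blocks*. Cut each block into $|F_n|$ equal pieces labelled by $F_n$, and cut each piece labelled $k$ into $k$ equal *cells*. Let $K_n$ be the group of all permutations of the cells by increasing affine maps. There are $M^2/n!$ cells, and transpositions satisfy $D(t,e)\le4/M$ by (4). The right-hand side of (2) is therefore at most $8/(n!\,\varepsilon^2)$, which gives condition 1.

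For condition 2, fix $g$, a number $\delta>0$, and the partition $A_1,\dots,A_p$ of $[0,1)$ into the dyadic intervals of a given rank. It suffices to find, for all large $n$, some $\sigma\in K_n$ with $\sum_i\|\rho(\sigma,A_i)-\rho(g,A_i)\|_1<2\delta$.

The functions $\rho(g,A_i)$ have integral $1/p$, and the sets where they are positive partition $[0,1)$. Approximate them by step functions and normalize. This gives a partition of $[0,1)$ into finitely many intervals $J_j$ with rational endpoints, indices $i(j)$, and rationals $r_j>0$ such that
$$\rho_i=\sum_{j:\,i(j)=i}r_j\mathbf 1_{J_j}\quad\text{satisfy}\quad\int\rho_i=\frac1p,\qquad\sum_i\|\rho_i-\rho(g,A_i)\|_1<\delta .$$
Cut each $A_i$ into intervals $J_j'$, one for each $j$ with $i(j)=i$, of lengths $r_j\lambda(J_j)$. For large $n$, all the $J_j$ and $J_j'$ are unions of blocks.

Suppose $k$ and $k/r_j$ both lie in $F_n$. Then $J_j$ contains $M\lambda(J_j)k$ cells labelled $k$. The interval $J_j'$ contains the same number of cells labelled $k/r_j$, and these are $r_j$ times as long. Match the two collections for all such $j$ and $k$, and extend the matching to a permutation $\sigma\in K_n$.

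The cells not assigned an image by the matching form a set $R_n$ with $\lambda(R_n)\to0$. Outside $R_n$ we have $\rho(\sigma,A_i)=\rho_i$. Both functions are non-negative with integral $1/p$, so
$$\|\rho(\sigma,A_i)-\rho_i\|_1\le2\int_{R_n}\rho_i\longrightarrow0 .$$
This proves condition 2, and Theorem 1.4 applies. ∎
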